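\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}

\title{Recovering Latent Preference Types with a Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The recovery of latent preference types from a co-typing kernel can be proved
without studying cluster centres. We give a short, self-contained proof of the
finite-type recovery theorem of \citet{seror}. If $P$ averages over the $K$ true
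types and $Q$ averages over the estimated clusters, then, with suitable labels,
the type-by-type error rates sum to at most $K-\tr(PQ)$. This inequality takes
one line, and its right-hand side is a least-squares residual that the $k$-means
objective controls directly. The proof covers all three parts of the theorem,
allows approximate $k$-means, and gives explicit finite-sample constants. It
invokes neither the Davis--Kahan theorem nor a $k$-means perturbation lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

Latent preference types can be read off the frequency with which consumers are
jointly rationalised. \citet{seror} builds a similarity matrix from these
frequencies. His main result, Theorem~4 of that paper, shows that spectral
clustering recovers the types when this matrix is close to a type-level kernel
satisfying a contrast-rank condition. The proof analyses the type-level kernel
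and passes to the data through the theorem of \citet{dk}. It then bounds the
distance between the embedded types from below and appeals to the $k$-means
perturbation lemma of \citet[Lemma~5.3]{lr}.

We give a proof that needs neither imported result. The main simplification is
in the clustering step. Regress the oracle eigenvectors on dummies for the
estimated clusters. The residual sum of squares is small, by the triangle
inequality and the definition of $k$-means. It is also an explicit function of
the table that cross-classifies agents by type and by cluster. Since a weighted
average is at most its largest term, that function bounds the misclassification
rate. Together with a short direct treatment of the eigenvectors, this proves
the whole theorem from the spectral theorem and the polar decomposition.

Our argument belongs to the literature on the consistency of spectral clustering
\citep{rcy,jin,lr,ms}, and several of its ingredients are known. The quadratic-form
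identity for the oracle kernel and the estimate of the perturbation are those of
\citet{seror}. The eigenspace bound is of the kind given by \citet{yws} and
\citet[Lemma~5.1]{lr}; we prove it by the low-rank projection argument found in
\citet[Theorem~2 and Section~4]{lhz}. Writing $k$-means in terms of projections
is standard \citep{bj}. The closest work to our clustering step is
\citet{meila}, who shows by a concavity argument that $K-\tr(PQ)$, the
$\chi^2$ distance between two partitions, controls misclassification when it is
small. \citet{sinop} gives a related comparison in operator norm. Labelling
clusters by majority, and noting that every label must be used once errors are
few, also appears in \citet[Appendix~D.3]{mfm}. Our contribution is a
type-by-type form of Meil\u{a}'s comparison with a one-line proof
(Lemma~\ref{lem:count}), and the short proof of the recovery theorem that
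results.

\section{Set-up and Definitions}\label{sec:setup}

There are $n$ agents and $K\geq 2$ latent types; with one type there is nothing
to prove. Agent $i$ has type $\tau(i)\in\{1,\dots,K\}$, and type $k$ has
$n_k\geq 1$ members. The smallest type share is $p_n:=\min_k n_k/n$.

In each of $T$ draws, $N$ observations are sampled for each agent, and a rule
$\Phi$ splits the agents into blocks whose pooled choices satisfy the
Generalised Axiom of Revealed Preference (GARP). The entry $G_{ij}$ of the
\emph{similarity matrix} $G$ is the fraction of draws in which $i$ and $j$ share
a block. The \emph{type-level kernel} $S=S_N^\Phi$ is the $K\times K$ matrix of
population-averaged probabilities that two agents of given types share a block.
We use only that $G$ and $S$ are symmetric with entries in $[0,1]$. As in
\citet{seror}, $K$ and $S$ are held fixed as $n,T\to\infty$.

Let $E\in\{0,1\}^{n\times K}$ have $E_{ik}=1$ exactly when $\tau(i)=k$, and let
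$H:=I-n^{-1}\one\one^\top$. Suppressing the index $n$, write
\[
\Pi^\star:=ESE^\top,\qquad A:=H\Pi^\star H,\qquad \widehat A:=HGH,\qquad
\mathcal V:=\col(HE).
\]
The columns of $E$ span the vectors that are constant within types, and these
include $\one$. Hence $\mathcal V$ consists of the type-constant vectors with
zero sum, and has dimension $K-1$. The columns of
$U\in\mathbb R^{n\times(K-1)}$ are any orthonormal basis of $\mathcal V$. The
columns of $\widehat U\in\mathbb R^{n\times(K-1)}$ are any orthonormal basis of
the span of eigenvectors for the $K-1$ largest eigenvalues of $\widehat A$, with
ties broken arbitrarily.

\begin{definition}[Averaging matrix]\label{def:avg}
The averaging matrix $Q$ of a partition of the agents has $Q_{ij}=1/m$ if $i$
and $j$ lie in a common cluster of size $m$, and $Q_{ij}=0$ otherwise. The
averaging matrix of the partition into true types is denoted by $P$.
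\end{definition}

Thus $Q$ is the orthogonal projection onto the cluster-constant vectors. In
particular,
\begin{equation}\label{eq:proj}
Q\one=\one,\qquad PU=U,\qquad P=UU^\top+n^{-1}\one\one^\top .
\end{equation}
The $k$-means cost of a partition is the sum of squared distances from the rows
of $\widehat U$ to their cluster means, that is, $\|(I-Q)\widehat U\|_F^2$.

\begin{definition}[Spectral clustering]\label{def:sc}
Fix $\kappa\geq1$. Spectral clustering returns any partition into at most $K$
nonempty clusters whose $k$-means cost is at most $\kappa$ times the minimum
over such partitions.
\end{definition}

Exact $k$-means is the case $\kappa=1$. The approximate solutions of \citet{lr}
are also covered, since moving centres to cluster means can only lower the cost.

\begin{definition}[Misclassification rate]\label{def:mis}
The misclassification rate of a partition into at most $K$ clusters is the
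fraction of agents whose cluster's label differs from their type, minimised over
one-to-one labellings of clusters by types.
\end{definition}

\section{A Trace Bound on Misclassification}\label{sec:count}

Consider any partition of the agents into nonempty clusters, with averaging
matrix $Q$. Let $n_{k\ell}$ be the number of type-$k$ agents in cluster $\ell$,
and let $m_\ell:=\sum_k n_{k\ell}$. Label cluster $\ell$ with a type $k$ that
maximises $n_{k\ell}/n_k$, the fraction of that type which the cluster captures.
Let $e_k$ be the fraction of type-$k$ agents whose cluster is not labelled $k$.

\begin{lemma}[Trace bound]\label{lem:count}
We have $\sum_k e_k\leq K-\tr(PQ)$. If there are at most $K$ clusters, the
misclassification rate is also at most $K-\tr(PQ)$.
\end{lemma}

\begin{proof}
For each $\ell$, the weights $n_{k\ell}/m_\ell$ sum to one over $k$. Therefore
\[
\tr(PQ)=\sum_{i,j}P_{ij}Q_{ij}
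=\sum_\ell\sum_k\frac{n_{k\ell}}{m_\ell}\cdot\frac{n_{k\ell}}{n_k}
\;\leq\;\sum_\ell\max_k\frac{n_{k\ell}}{n_k}
=\sum_k(1-e_k),
\]
where the last equality groups the clusters by label. This is the first claim.
The second is trivial if $K-\tr(PQ)\geq1$. Otherwise every $e_k<1$, so all $K$
labels are used. With at most $K$ clusters the labelling is then one-to-one, and
it mislabels a fraction $\sum_k(n_k/n)e_k\leq\sum_k e_k$ of the agents.
\end{proof}

The inequality is a reweighted version of the familiar fact that the Gini
impurity of a group is at least the error rate of its plurality label.

\begin{remark}
The first bound cannot be improved by a constant factor. Take two types, and
move a fraction $t\in(0,1)$ of type~$1$ into the cluster of type~$2$. Then
$e_1+e_2=t$, while $2-\tr(PQ)=tn/(n_2+tn_1)$, which tends to $t$ as
$n_1/n_2\to0$.
\end{remark}

\section{Identification of Latent Types}\label{sec:ident}

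\subsection{Assumptions and main result}

The hypotheses are those of \citet{seror}. The first is his Assumption~3,
specialised to finitely many types.

\begin{assumption}[Oracle approximation]\label{ass:oracle}
As $n,T\to\infty$,
\[
a_{nT}:=\frac1{n(n-1)}\sum_{i\neq j}\bigl|G_{ij}-S_{\tau(i),\tau(j)}\bigr|=o_p(1).
\]
\end{assumption}

\paragraph{The contrast-rank condition.}
Let $\mathcal C:=\{z\in\mathbb R^K:\sum_k z_k=0\}$ be the space of contrasts
between types. The condition is
\begin{equation}\label{eq:CRC}
z^\top Sz>0\qquad\text{for all } z\in\mathcal C\setminus\{0\}. \tag{CRC}
\end{equation}

\begin{theorem}[Finite-type recovery; \citealp{seror}]\label{thm:main}
Suppose $\liminf_n p_n>0$ (almost surely, if types are random).
\begin{enumerate}[label=(\roman*)]
\item \emph{(Oracle characterisation.)} The matrix $A$ is positive definite on
$\mathcal V$ if and only if \eqref{eq:CRC} holds. When it does, $A$ has exactly
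$K-1$ positive eigenvalues, and their eigenvectors span $\mathcal V$. These
eigenvectors are constant within types, and two rows of $U$ coincide exactly
when the two agents have the same type.
\item \emph{(Perturbation.)} Under \eqref{eq:CRC} and
Assumption~\ref{ass:oracle}, $n^{-1}\|H(G-\Pi^\star)H\|_{\op}=o_p(1)$, and there
are orthogonal matrices $R=R_n$ with $\|\widehat U-UR\|_F=o_p(1)$.
\item \emph{(Clustering.)} Under the same conditions, the misclassification rate
of spectral clustering is $o_p(1)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. Its idea is that spectral clustering
fits two projections in turn, one onto leading eigenvectors and one onto
cluster-constant vectors. Each fit leaves a residual no larger than a multiple
of the noise, because the true types offer a fit that good. By the triangle
inequality, each projection then leaves a small residual on the noiseless signal
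too. For the second projection the signal is $U$, and the squared residual is
exactly $K-\tr(PQ)$. Lemma~\ref{lem:count} finishes the argument.

\paragraph{Scope of the result.}
The proof does not use GARP, nor positive semi-definiteness of $G$ or $S$. It
therefore also gives the extension to approximate optimisation in
\citet[Appendix~B]{seror}. As in that paper, Assumption~\ref{ass:oracle} is a
hypothesis and is not derived from the partition rule.

\subsection{Discussion}

\paragraph{Comparison with arguments based on centres.}
Once the eigenspace is controlled, the argument of \citet{lr} has four further
tasks. It computes the separation between the true centres, and uses it to set a
threshold that defines badly fitted agents. It then bounds the number of those
agents, and shows that the fitted clusters agree with the types on the rest.
Lemma~\ref{lem:count} replaces all four. It involves no distances between
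embedded agents, no threshold on such distances, and no condition on type
shares. In our proof the shares enter once, in the lower bound on the oracle
eigenvalues.

\paragraph{Comparison with arguments based on partition distances.}
One could instead finish by citing \citet{meila}, but that would import the
concavity argument behind her theorem. The choice of labels makes this
unnecessary. Each cluster is labelled separately, by the fraction of a type that
it captures, so no optimisation over matchings is needed. That the labels form a
matching is a consequence of the error bound.

\section{Conclusion}\label{sec:conclusion}

The finite-type recovery theorem follows from a quadratic-form identity, two
residual estimates and a one-line inequality for a contingency table. The
estimates are deterministic, so they also give bounds at every population size
(Corollary~\ref{cor:rate}). The clustering step applies unchanged to any
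embedding that is close to an orthonormal basis of the centred type-constant
vectors, whatever its origin.

\appendix
\numberwithin{equation}{section}
\numberwithin{corollary}{section}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the oracle kernel.} Let $v\in\mathcal V$ take the value $c_k$ on
type $k$, and set $z:=E^\top v=(n_kc_k)_k$. The map $v\mapsto z$ is a linear
bijection from $\mathcal V$ onto $\mathcal C$. Since $Hv=v$,
\[
v^\top Av=z^\top Sz,\qquad \|z\|^2=\sum_k n_k^2c_k^2\geq np_n\|v\|^2 .
\]
The first identity gives the equivalence in~(i).

Assume \eqref{eq:CRC} from now on, and let $b>0$ be the minimum of $z^\top Sz$
over unit vectors in $\mathcal C$. The symmetric matrix $A$ has its range in
$\mathcal V$, so it vanishes on $\mathcal V^\perp$. It is therefore positive
semi-definite, with exactly $K-1$ positive eigenvalues, whose eigenvectors span
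$\mathcal V$. By the display, the smallest of these, $\lambda$, satisfies
\begin{equation}\label{eq:gap}
\lambda\geq b\,np_n .
\end{equation}
Agents of the same type have equal rows in $U$. Agents of different types have
different rows in $HE$, and hence in $U$, because $HE=U(U^\top HE)$. This
proves~(i).

\medskip
\emph{Step 2: the noise.} The entries of $G-\Pi^\star$ lie in $[-1,1]$. Its
off-diagonal part thus has squared Frobenius norm at most $n^2a_{nT}$, and its
diagonal part has operator norm at most one. As $H$ is an orthogonal projection,
\begin{equation}\label{eq:noise}
\varepsilon:=\|\widehat A-A\|_{\op}\leq n\sqrt{a_{nT}}+1 .
\end{equation}
Under Assumption~\ref{ass:oracle}, $\varepsilon/n=o_p(1)$, which is the first
claim of~(ii). By \eqref{eq:gap}, also $\varepsilon/\lambda=o_p(1)$.

\medskip
\emph{Step 3: the eigenspace.} Let $\mu_1\geq\dots\geq\mu_n$ be the eigenvalues
of $\widehat A$. Since $A$ is positive semi-definite, $\mu_n\geq-\varepsilon$.
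Since $\dim\mathcal V=K-1$, the span of the first $K$ eigenvectors of
$\widehat A$ contains a unit vector $x\perp\mathcal V$. Then $Ax=0$, so
$\mu_K\leq x^\top\widehat Ax\leq\varepsilon$. With
$W:=I-\widehat U\widehat U^\top$, it follows that
\[
\|WA\|_{\op}\leq\|W\widehat A\|_{\op}+\varepsilon
=\max_{j\geq K}|\mu_j|+\varepsilon\leq2\varepsilon .
\]
Each column of $U$ equals $Ay$ for some $y$ with $\|y\|\leq1/\lambda$, so each
column of $WU$ has norm at most $2\varepsilon/\lambda$.

Take a polar decomposition $U^\top\widehat U=RM$, with $R$ orthogonal and $M$
symmetric positive semi-definite. The eigenvalues of $M$ lie in $[0,1]$, because
$\|U^\top\widehat U\|_{\op}\leq1$. Hence $\delta:=\|\widehat U-UR\|_F$ satisfies
\begin{equation}\label{eq:space}
\delta^2=2\tr(I-M)\leq2\tr(I-M^2)=2\|WU\|_F^2
\leq8(K-1)\,\varepsilon^2/\lambda^2 .
\end{equation}
This completes~(ii).

\medskip
\emph{Step 4: the clusters.} Let $Q$ be the averaging matrix of the partition
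returned by spectral clustering. The true partition is a candidate in
Definition~\ref{def:sc}, and $PU=U$, so
\[
\|(I-Q)\widehat U\|_F\leq\sqrt\kappa\,\|(I-P)\widehat U\|_F
=\sqrt\kappa\,\|(I-P)(\widehat U-UR)\|_F\leq\sqrt\kappa\,\delta .
\]
By \eqref{eq:proj}, $(I-Q)P=(I-Q)UU^\top$. Taking traces and then using the
triangle inequality,
\begin{equation}\label{eq:trace}
K-\tr(PQ)=\|(I-Q)U\|_F^2=\|(I-Q)UR\|_F^2\leq(1+\sqrt\kappa)^2\delta^2 .
\end{equation}
Since $\delta=o_p(1)$, Lemma~\ref{lem:count} gives~(iii).
\end{proof}

\begin{corollary}[Finite-sample rate]\label{cor:rate}
Suppose \eqref{eq:CRC} holds, and let $b$, $\lambda$ and $\varepsilon$ be as
above. For every $n$, $T$ and realisation of $G$, there is an orthogonal $R$
such that
\[
\|\widehat U-UR\|_F\leq\sqrt{8(K-1)}\;\frac{\varepsilon}{\lambda}
\leq\sqrt{8(K-1)}\;\frac{\sqrt{a_{nT}}+n^{-1}}{b\,p_n}.
\]
The misclassification rate of spectral clustering, and the sum $\sum_k e_k$ of
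its type-by-type error rates, are both at most
$8(1+\sqrt\kappa)^2(K-1)\,\varepsilon^2/\lambda^2$.
\end{corollary}

\begin{proof}
Inequalities \eqref{eq:gap}--\eqref{eq:trace} use no asymptotic hypothesis.
Combine them with Lemma~\ref{lem:count}.
\end{proof}

\end{document}
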